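# IDENTIFICATION AND INFERENCE IN PROXY-SVARs WITHOUT INVERTIBILITY

Claude

*Autonomous unpublished manuscript*

### Abstract

When structural shocks are not invertible, external instruments (proxies) are known to identify relative impulse responses to the shocks they measure. We show that they generically identify the responses to *every* shock. Consider a structural moving average with $n$ variables, $m\ge n$ shocks and $s$ noisy proxies. If $m<n+s$, second moments determine the model up to a constant rotation, which is what invertibility delivers in an SVAR. The result rests on a rank condition that, unlike invertibility, holds for almost all parameter values. If $m\ge n+s$, identification generically fails. The proxies may measure any combination of the shocks, and the variables may contain white measurement error of unrestricted covariance. In particular, one proxy settles the root-flipping problem for all shocks in almost every VARMA model with as many shocks as variables. In that model we find the exact proxy strength needed to locate the roots, and construct confidence sets that are valid at every strength.

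## 1. Introduction

Proxy-SVARs identify macroeconomic shocks through their covariance with external variables (Stock and Watson, 2012; Mertens and Ravn, 2013). Like other SVARs, they assume *invertibility*: current and past data must reveal the shocks. This is impossible when shocks outnumber variables. It also fails in standard models with anticipation (Leeper, Walker and Yang, 2013). Even with as many shocks as variables, autocovariances cannot tell a moving average root from its reciprocal, and different choices give different impulse response functions [IRFs] (Lippi and Reichlin, 1994).

The existing remedies based on proxies concern the instrumented shock. Its relative IRFs are identified without invertibility (Stock and Watson, 2018; Plagborg-Møller and Wolf, 2021), and a proxy-SVAR recovers them if that shock alone is invertible (Miranda-Agrippino and Ricco, 2023). Its scale and variance contribution are set-identified in general. They are point-identified if the shock is recoverable from leads and lags of the data (Plagborg-Møller and Wolf, 2022; Forni, Gambetti and Ricco, 2023; see also Chahrour and Jurado, 2022).

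Methods for shocks that lack a good proxy still rely on invertibility. A leading case is the indirect strategy of Caldara and Kamps (2017) and Angelini, Cavaliere and Fanelli (2024), which avoids weak proxies for the target shocks by instrumenting the other shocks. Auxiliary variables have been used to *detect* non-invertibility (Giannone and Reichlin, 2006; Forni and Gambetti, 2014; Canova and Hamidi Sahneh, 2018). To *select* a non-invertible representation, one has needed prior information (Plagborg-Møller, 2019), a large cross-section (Forni, Giannone, Lippi and Reichlin, 2009), or independent non-Gaussian shocks (Gouriéroux, Monfort and Renne, 2020; Velasco, 2023).

This paper shows that proxies can take the place of invertibility for the whole system. The relevant order condition is

$$
\text{number of shocks}\;<\;\text{number of variables}\;+\;\text{number of proxies}.
$$

Under this condition, all IRFs are generically identified up to the constant rotation familiar from SVAR analysis. Any scheme that fixes the rotation can then be applied as usual. The condition is sharp.

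The result has several notable features. First, it uses second moments only. Second, it needs no exclusion restriction: the proxies may be contaminated, and may be unrelated to the shock of interest. Third, it allows for more shocks than variables, so proxies for other shocks can point-identify the variance contribution of a shock that is not recoverable. Fourth, it allows for white measurement error of unknown covariance in all series. Fifth, with as many shocks as variables, it yields an explicit correction to a reduced form VAR.

We also study weak proxies. In a VARMA model with as many shocks as variables, the proxy only has to make a discrete choice among roots. It does so consistently as soon as its relevance dominates $T^{-1/2}$, however slowly, and this threshold is exact. Above it, IRFs identified by conventional restrictions are estimated as if the roots were known.

Our arguments build on earlier ideas. Tall transfer functions are generically free of zeros (Anderson and Deistler, 2008), a fact used for factor models by Forni *et al.* (2009). It does not apply directly here, because each proxy brings its own noise and the joint system is not tall. Separating low-rank spectra from noise is a classical errors-in-variables problem, usually studied with mutually uncorrelated errors (Scherrer and Deistler, 1998). Our explicit formula uses the realization method of Ho and Kalman (1966) and the geometry in Lindquist and Picci (2015). To our knowledge, the order condition, the identification of uninstrumented non-invertible shocks, and the strength threshold are new.

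Section 2 gives an example. Sections 3 and 4 introduce the model and the assumptions. Section 5 contains the identification results, and Section 6 deals with weak proxies. Section 7 illustrates the rank condition in a model of fiscal foresight, and Section 8 concludes. All proofs are in the Supplement.

## 2. Motivating example: a market with delayed delivery

Let quantity $Y_{1,t}$ and price $Y_{2,t}$ respond to a demand shock and a supply shock as follows:

$$
\begin{pmatrix}Y_{1,t}\\ Y_{2,t}\end{pmatrix}
=\begin{pmatrix}1+aL&1\\ 1&-1\end{pmatrix}
\begin{pmatrix}\varepsilon_{d,t}\\ \varepsilon_{s,t}\end{pmatrix},\qquad a>2 .
\tag{1}
$$

The determinant vanishes at $-2/a$, so the shocks are not invertible. The target is the demand shock. The only proxy, $w_t=\lambda\varepsilon_{s,t}+\omega_t$, is for the supply shock.

The reduced form innovations have covariance $\operatorname{diag}(a^2/2,2)$, and their covariance with $w_t$ is $\lambda(1,-1)'$. The indirect proxy-SVAR takes the demand shock to be the combination of innovations uncorrelated with $w_t$. Its impact effect is then proportional to $(a^2/2,2)'$, whereas the true effect is $(1,1)'$. The short-run supply elasticity is overstated by the factor $a^2/4$, however strong the proxy.

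Yet the same data identify the true responses. The covariances of $Y_{t+h}$ with $w_t$ give the supply responses up to scale. Only one scale leaves a remainder of rank one when the supply component is subtracted from the spectrum. That remainder is the spectrum generated by $(1+az,1)'$. The two entries of this vector have no common root, so there is nothing to flip, and it is the only first-order moving average factor up to sign. The root $-2/a$ belongs to the two columns jointly, and it disappears once either column is removed.

## 3. Model and identification problem

Consider the structural moving average with proxies

$$
Y_t=\Theta(L)\varepsilon_t+\omega_{y,t},\qquad w_t=\Lambda\varepsilon_t+\omega_{w,t},
\tag{2}
$$

where $Y_t$ is $n\times1$, $\varepsilon_t$ is $m\times 1$ and $w_t$ is $s\times1$. The coefficients of $\Theta(z)=\sum_{h\ge0}\Theta_hz^h$ are the IRFs to unit-variance shocks. The SVAR is the special case with $m=n$, $\omega_{y,t}=0$ and $\det\Theta(z)\neq0$ for $|z|\le1$.

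Put $\Xi(z):=(\Theta(z)',\Lambda')'$ and $\omega_t:=(\omega_{y,t}',\omega_{w,t}')'$. For a matrix function $M$ with real coefficients, write $M^*(z):=M(1/z)'$. Under the assumptions below, the autocovariance generating function of $(Y_t',w_t')'$ is

$$
S(z)=\Xi(z)\Xi^*(z)+\Sigma_\omega .
\tag{3}
$$

A *structure* is a triple $(\Theta,\Lambda,\Sigma_\omega)$ that satisfies Assumptions 1–3 below. Two structures are *equivalent* if they give the same $S$. A *rotation* of a structure is $(\Theta Q,\Lambda Q,\Sigma_\omega)$, with $Q$ a constant orthogonal matrix. Rotations are always equivalent. We ask when they are the only equivalent structures.

## 4. Assumptions and rank conditions

Let $\mathcal A$ denote the matrix functions with real coefficients that are analytic on a neighborhood of the closed unit disc. A square $V\in\mathcal A$ is *inner* if $VV^*=I$.

**Assumption 1 (Responses).** $\Theta\in\mathcal A$ and $m\ge n$.

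**Assumption 2 (Shocks and errors).** $(\varepsilon_t',\omega_t')'$ is white noise with covariance $\operatorname{diag}(I_m,\Sigma_\omega)$. The investigator maintains one of two specifications.

- *Case I:* $\omega_{y,t}=0$, and the covariance of $\omega_{w,t}$ is unrestricted.
- *Case II:* $\Sigma_\omega$ is unrestricted.

**Assumption 3 (Proxies).** $\operatorname{rank}\Lambda=s\ge1$.

Assumption 1 covers all stable VARMA models and places no restriction on the zeros of $\Theta$. Let $\mathcal E$ be the linear span of the admissible matrices $\Sigma_\omega$. Its dimension $\nu$ is $s(s+1)/2$ in Case I and $(n+s)(n+s+1)/2$ in Case II.

Assumption 3 imposes no zeros on $\Lambda$. After a rotation we can always write

$$
\Lambda=(0_{s\times k},\Lambda_2),\qquad \Theta=(\Theta_1,\Theta_2),\qquad k:=m-s,
\tag{4}
$$

with $\Lambda_2$ nonsingular. Thus $\Theta_1$ collects the responses to the $k$ combinations of shocks that the proxies miss.

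We use two conditions. Both are invariant to rotations and do not involve $\Sigma_\omega$.

**Condition R (Roots).** $\operatorname{rank}\Xi(z)=m$ for all $|z|\le1$. Equivalently, $\operatorname{rank}\Theta_1(z)=k$ for all $|z|\le1$.

**Condition N (Noise separation).** If $\Delta\in\mathcal E$, $\Lambda\Lambda'+\Delta_{ww}$ is nonsingular, and $\operatorname{rank}(\Xi\Xi^*+\Delta)\le m$ on the unit circle, then $\Delta=0$.

Here $\Delta_{ww}$ is the lower right $s\times s$ block of $\Delta$. Condition R says that the shocks would be invertible if all series, including the proxies, were observed without error. Condition N says that no error variance can be moved into or out of the signal without adding a shock. It holds automatically in Case I when $m=n$ and $\det\Theta\not\equiv0$ (Lemma S.3).

## 5. Identification without invertibility

### 5.1 Moving averages of unrestricted order

**Proposition 1 (Identified set).** *Let $(\Theta,\Lambda,\Sigma_\omega)$ satisfy Conditions R and N. The equivalent structures with $m$ shocks are exactly the rotations of*

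$$
\big((\Theta_1V,\Theta_2),\,\Lambda,\,\Sigma_\omega\big),\qquad V\text{ inner}.
$$

*Such a structure satisfies Condition R if and only if $V$ is constant. Hence, among structures satisfying Condition R, the model is identified up to rotation. No structure with fewer than $m$ shocks is equivalent.*

Condition R thus plays the part that invertibility plays in an SVAR. The two differ in an essential way. By Rouché's theorem, invertibility fails on an open set of parameters. The next result shows that Conditions R and N almost never fail.

**Proposition 2 (Order condition).** *Fix any $\Lambda$ of rank $s$, any $\Theta^0\in\mathcal A$ and any $q\ge2\nu+1$. Let $\Theta=\Theta^0+P$, where $P$ is a real matrix polynomial of degree at most $q$.*

*(i) If $m<n+s$, Conditions R and N hold for Lebesgue-almost every $P$.*

*(ii) If $m\ge n+s$, then for almost every $P$ and every $\Sigma_\omega$ there is a continuum of equivalent structures, no two of which are rotations of each other. They assign different scales to $\Theta_2$. When $m=n+s$, all of them can be chosen to satisfy Condition R.*

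Because $\Theta^0$ is arbitrary, this is "almost every" in the infinite-dimensional sense of Hunt, Sauer and Yorke (1992). Because $\Lambda$ is arbitrary, it covers valid instruments as well as contaminated ones.

### 5.2 VARMA models

With finite lag orders, nothing has to be assumed about the roots of competing structures. A VARMA$(p,q)$ structure has

$$
\Theta(z)=A(z)^{-1}B(z),\qquad A(z)=I_n-\sum_{i=1}^pA_iz^i,\qquad B(z)=\sum_{h=0}^qB_hz^h,
\tag{5}
$$

with $\det A(z)\ne0$ for $|z|\le1$. The $n\times m$ polynomial $B$ is unrestricted.

**Proposition 3 (Global identification).** *Let $m<n+s$, and suppose that one of the following holds:*

*(a) Case I and $m=n$;*

*(b) Case I and $n(q+1)-(m-s)>s(s+1)/2$;*

*(c) Case II and $q\ge2\nu+1$.*

*Then, for every $\Lambda$ of rank $s$, almost every $(A,B)$ and every $\Sigma_\omega$, the only equivalent VARMA$(p,q)$ structures are rotations.*

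*If instead $m\ge n+s$, then for any $p,q$ and almost every $(A,B)$ the conclusion of Proposition 2(ii) holds within the VARMA$(p,q)$ class.*

**Corollary 1 (Identification schemes).** *In the setting of Proposition 1 with Condition R maintained, or under the first part of Proposition 3, the identified set under any further restrictions consists of the rotations of the true structure that satisfy them. In particular, a shock's absolute IRFs are identified up to sign, and its forecast variance decomposition is identified, in each of these cases:*

*(i) one of the proxies is known to load on that shock alone;*

*(ii) $s=m-1$, and all proxies are known to be uncorrelated with that shock.*

We add some remarks.

(i) By Proposition 3(a), a single proxy with any nonzero loading vector selects the true representation among all those obtained by flipping roots, for almost every square VARMA model.

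(ii) Corollary 1(i) does not require recoverability. With three variables and four shocks, for instance, one valid proxy generically leaves the scale of its shock set-identified. By Proposition 3(b), a second proxy of any kind point-identifies it in almost every VARMA$(p,q)$ model with $q\geq1$.

(iii) Corollary 1(ii) frees the indirect strategy from invertibility. Its order condition is just $n\ge2$, whatever the number of shocks.

(iv) At the boundary $m=n+s-1$, condition (b) reads $s(s+1)/2\le nq$. This is sharp up to one borderline value. Net of rotations, the parameters in $(B,\Lambda,\Sigma_\omega)$ outnumber the second moments of $(A(L)Y_t,w_t)$ by $s(s+1)/2-nq-1$. We do not claim that the bound in (c) is sharp.

(v) A tightly parameterized model may lie in the exceptional null set. Conditions R and N must then be checked directly, as in Section 7.

### 5.3 Recovering the shocks from a reduced form VAR

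When $m=n$ and $\omega_{y,t}=0$, the solution is explicit and the external variable can be almost anything. In this subsection we assume that $\Theta\in\mathcal A$ and that $\det\Theta\ne0$ on the unit circle. We replace the proxy equation in (2) by the requirement that $w_t$ is jointly covariance stationary with $\varepsilon_t$ and

$$
\mathbb E(\varepsilon_{t+h}w_t')=0,\qquad h\ge1.
\tag{6}
$$

So $w_t$ may be serially correlated, may respond to all current and past shocks, and may have shocks of its own.

Put $\Lambda(z):=\sum_{j\ge0}\mathbb E(w_t\varepsilon_{t-j}')z^j$. Let $d$ be the number of zeros of $\det\Theta$ in the open unit disc, counted with multiplicity. Let $Y_t=\Psi(L)u_t$ be the Wold representation, normalized so that $\mathbb E(u_tu_t')=I_n$. Define the block Hankel matrix

$$
\mathcal H:=\big[\mathbb E(u_{t+i+j-1}w_t')\big]_{i,j\ge1}.
$$

**Proposition 4 (Explicit solution).**

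*(i) $\operatorname{rank}\mathcal H\le d$. Equality holds if and only if $(\Theta(z)',\Lambda(z)')'$ has rank $n$ for all $|z|<1$.*

*(ii) Suppose equality holds. Let the columns of $\mathcal O$ be an orthonormal basis of the column space of $\mathcal H$. Let $H$ be the first $n$ rows of $\mathcal O$, let $\mathcal O^{\uparrow}$ be the remaining rows, and put $F:=\mathcal O'\mathcal O^{\uparrow}$. Choose $G,D$ so that $\left(\begin{smallmatrix}F&G\\H&D\end{smallmatrix}\right)$ is orthogonal. Then, up to rotation,*

$$
\Theta(z)=\Psi(z)\{D+zH(I_d-zF)^{-1}G\}.
\tag{7}
$$

*Any other model of this subsection with the same second moments has either the same $\Theta$ up to rotation or more than $d$ zeros in the disc.*

*(iii) For a constant $s\times n$ matrix $\Lambda$, equality in (i) holds for almost every $\Lambda$ if $s\ge\max_{|z|<1}\dim\ker\Theta(z)$, and for no $\Lambda$ otherwise.*

Granger-causality tests of invertibility examine whether $\mathcal H=0$. Proposition 4 shows that, under the rank condition, the same covariances count the non-invertible roots and correct the IRFs for them. Part (iii) holds for *every* $\Theta$. If the roots are simple, one proxy suffices however many roots there are.

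## 6. Weak proxies

We now take the VARMA model (5) with $m=n$, $q\ge1$, $\omega_{y,t}=0$ and a single proxy

$$
w_t=\lambda_T'\varepsilon_t+\omega_t .
$$

Here $\lambda_T$ is any bounded sequence. It may be zero, or local to zero as in Staiger and Stock (1997). Let $\Gamma_h:=\mathbb E(Y_tY_{t-h}')$.

**Assumption 4 (Sampling).** (i) $\det B(z)$ has $nq$ distinct nonzero roots $\zeta_j$, and $\zeta_i\zeta_j\ne1$ for all $i,j$. (ii) The matrix $[\Gamma_{q+j-i}]_{i,j=1}^p$ is nonsingular. (iii) The law of $\{Y_t\}$ does not depend on $T$, and each sample autocovariance of $(Y_t',w_t)'$ is within $O_p(T^{-1/2})$ of its population value.

Parts (i) and (ii) hold for almost every $(A,B)$. The rate in (iii) follows from uniformly summable second- and fourth-order cumulants. It allows for conditional heteroskedasticity and censored proxies.

### 6.1 Selecting the roots

Let $\Phi(z):=B(z)B^*(z)$ be the autocovariance generating function of $A(L)Y_t$. The roots of $\det\Phi$ form the reciprocal pairs $\{\zeta_j,1/\zeta_j\}$. A *configuration* $c$ picks one root from each pair and is closed under conjugation. Each configuration determines a factor of $\Phi$ up to rotation (Lemma S.4). The true configuration is $c_0=\{\zeta_j\}$.

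For a root $\zeta$ of $\det\Phi$, let $\ell_\zeta$ be a unit vector with $\ell_\zeta'\Phi(\zeta)=0$, and define

$$
\delta(\zeta):=|\ell_\zeta'g(\zeta)|,\qquad g(z):=\sum_{h=0}^q\mathbb E\big[(A(L)Y_{t+h})\,w_t\big]z^h .
$$

These are reduced form quantities. Let $v_j$ be a unit vector with $B(\zeta_j)v_j=0$. Lemma S.5 shows that

$$
\delta(\zeta_j)=0,\qquad \delta(1/\zeta_j)=b_j|v_j'\lambda_T|,\qquad b_j>0 .
\tag{8}
$$

The relevant measure of strength is therefore $a_T:=\min_j|v_j'\lambda_T|$.

Estimate $A$ from the Yule–Walker equations at lags $q+1,\dots,q+p$, and estimate $\Phi$, $g$ and $\delta$ by their sample analogs. Let $\hat c$ pick from each pair the root with the smaller $\hat\delta$, breaking ties in favor of the root outside the unit circle. No search over configurations is needed.

For inference, fix any sequence $\kappa_T\to\infty$, in the spirit of Andrews and Soares (2010). Let $\hat{\mathcal R}$ be the set of configurations each of whose roots either belongs to $\hat c$ or satisfies $T\hat\delta(\zeta)^2\le\kappa_T$.

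Let $\gamma_c$ be an IRF under configuration $c$, with the rotation fixed by restrictions on $\Theta$, such as short-run or long-run zeros. Let $I_c$ be the interval, computed from $\{Y_t\}$ alone, that one would report if $c$ were known. We take $I_{c_0}$ to have asymptotic coverage at least $1-\alpha$, and define

$$
CS:=\bigcup_{c\in\hat{\mathcal R}}I_c .
$$

### 6.2 Post-selection inference

**Proposition 5 (Selection and coverage).** *Under Assumption 4:*

*(i) If $T^{1/2}a_T\to\infty$, then $\Pr(\hat c=c_0)\to1$.*

*(ii) For every bounded sequence $\lambda_T$, $\liminf_T\Pr(\gamma_{c_0}\in CS)\ge1-\alpha$.*

*(iii) If $Ta_T^2/\kappa_T\to\infty$, then $\Pr(CS=I_{c_0})\to1$.*

Suppose that $\lambda_T=T^{-1/2+\eta}\lambda$, with $\eta>0$ small and all $v_j'\lambda\ne0$. The usual instrumental variable estimator of the responses to the instrumented shock then converges only at rate $T^{\eta}$. Yet, with probability tending to one, any estimator of $\gamma_{c_0}$ based on $\hat c$ equals the one that knows the true roots. The threshold in (i) cannot be lowered.

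**Proposition 6 (Lower bound).** *Let Assumption 4(i) hold, and let $(\varepsilon_t',\omega_t)'$ be i.i.d. Gaussian with $\operatorname{Var}(\omega_t)=\sigma^2>0$. Suppose that $T^{1/2}v_j'\lambda_T$ is bounded for some $j$. Let $c_1$ be obtained from $c_0$ by replacing $\zeta_j$ and $\bar\zeta_j$ with their reciprocals. There is a real factor $\tilde B$ of $\Phi$ with configuration $c_1$ such that:*

*(i) For every estimator of the configuration, the sum of its error probabilities under $(A,B,\lambda_T)$ and $(A,\tilde B,\lambda_T)$ is bounded away from zero for large $T$.*

*(ii) Suppose a confidence set has asymptotic coverage at least $1-\alpha>1/2$ under both $B$ and $\tilde B$, for all bounded sequences of loadings. Then, under $(A,B,\lambda_T)$, it contains both $\gamma_{c_0}$ and $\gamma_{c_1}$ with probability bounded away from zero for large $T$.*

## 7. Illustration: fiscal foresight

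In the growth model of Leeper *et al.* (2013), tax changes are known two periods ahead. The tax rate $\tau_t$ and capital $K_t$ satisfy

$$
\tau_t=\varepsilon_{\tau,t-2},\qquad (1-\rho L)K_t=\varepsilon_{a,t}-\chi(\vartheta+L)\varepsilon_{\tau,t},
$$

where $\varepsilon_{a,t}$ is a technology shock, $\chi>0$ and $\rho,\vartheta\in(0,1)$. Let the proxy be $w_t=\lambda_\tau\varepsilon_{\tau,t}+\lambda_a\varepsilon_{a,t}+\omega_t$. In Case I, Condition N holds because $m=n=2$.

For $Y_t=(\tau_t,K_t)'$, $\det\Theta(z)=z^2/(1-\rho z)$. No VAR in these variables recovers the tax news. The kernel of $\Theta(0)$ is spanned by $(1,\chi\vartheta)'$, so Condition R holds exactly when $\lambda_\tau+\chi\vartheta\lambda_a\ne0$. A noisy proxy for *technology* therefore identifies the effects of tax news, by Corollary 1(ii), although it is uncorrelated with that news.

The condition can fail. If the observables are technology and capital, the root is $-\vartheta$ and the kernel is spanned by $(1,0)'$. A pure technology proxy is then of no help. Any proxy with $\lambda_\tau\ne0$, however contaminated, still satisfies Condition R.

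## 8. Conclusions

Proxies carry information about the timing of all shocks, including those they do not measure. When variables and proxies together outnumber the shocks, this information generically reduces the identification problem to the choice of a constant rotation. When they do not, it generically cannot.

The analysis has limits. It requires a bound on the number of shocks. With unrestricted lags, Condition R remains a maintained assumption, although a generic one. Our inference results cover square VARMA models of known order. Weak-proxy inference with more shocks than variables, or with estimated lag orders, is not treated here.

---

# SUPPLEMENT

## S.1 Notation and standard results

We write $\mathbb T$ for the unit circle. A prime denotes transposition without conjugation, and $X^{\mathsf H}$ is the conjugate transpose. For $M\in\mathcal A$, $M^*=M^{\mathsf H}$ on $\mathbb T$. We use four standard facts.

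**(F1) Spectral factorization.** A matrix function with real Laurent coefficients that is analytic near $\mathbb T$ and Hermitian positive definite on $\mathbb T$ equals $MM^*$ for some $M$ with $M,M^{-1}\in\mathcal A$. If it is a Laurent polynomial of degree at most $q$, then $M$ is a polynomial of degree at most $q$. The transfer function in a full-rank Wold representation is nonsingular in the open disc. See Hannan and Deistler (1988, Ch. 1) and Böttcher and Silbermann (1999, Ch. 6).

**(F2) Index formula.** Let $M\in\mathcal A$ be square and nonsingular on $\mathbb T$. Then $MH^2$ is closed in the vector Hardy space $H^2$, and its codimension is the number of zeros of $\det M$ in the disc (Böttcher and Silbermann, 1999, Ch. 6).

**(F3) Dimension.** For real semialgebraic sets, and for complex constructible sets, projection does not increase dimension. A set with fibers of dimension at most $b$ over a base of dimension at most $a$ has dimension at most $a+b$. The real points of a set of less than full dimension are Lebesgue null. A complex algebraic cone in $\mathbb C^r$ that meets an $l$-dimensional linear subspace only at $0$ has dimension at most $r-l$. See Bochnak, Coste and Roy (1998) and Harris (1992, Lecture 11).

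**(F4) Eigenvector test.** For a $d\times d$ matrix $F$, the matrix $(\Pi,F\Pi,F^2\Pi,\dots)$ has rank $d$ if and only if no eigenvector $v$ of $F'$ satisfies $\Pi'v=0$ (Hannan and Deistler, 1988, Ch. 2).

## S.2 Auxiliary lemmas

**Lemma S.1.** *Let $M^0$ be an $a\times b$ matrix function with real coefficients, analytic on an open disc $O\supset\mathbb T$ centered at zero, or on $O=\mathbb C$. Let $P$ range over real matrix polynomials of degree at most $q$, where $q\ge1$ or $M^0=0$. For almost every $P$, the matrix $M^0(z)+P(z)$ has rank $b$:*

*(i) at all $z\in O$, if $a>b$;*

*(ii) at all $z\in\mathbb T$, if $a\ge b$.*

**Lemma S.2.** *Let $M,\tilde M\in\mathcal A$ be $a\times k$ with $\tilde M\tilde M^*=MM^*$, and let $M$ have rank $k$ on the closed disc. Then $\tilde M=MV$ with $V$ inner. Moreover, $V$ is constant in each of these cases:*

*(i) $\tilde M$ has rank $k$ on the closed disc;*

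*(ii) $M$ and $\tilde M$ are polynomials of degree at most $q$, $M(z)$ has rank $k$ for all $z\in\mathbb C$, and the coefficient of $z^q$ in $M$ has rank $k$.*

**Lemma S.3.** *Fix $\Lambda$ of rank $s$, let $m<n+s$, and let $A$ be as in (5).*

*(i) In Case I with $m=n$, Condition N holds whenever $\det\Theta\not\equiv0$.*

*(ii) In Case I with $n(q+1)-k>s(s+1)/2$, Condition N holds for $\Theta=A^{-1}B$ and almost every $B$ of degree at most $q$.*

*(iii) In either case, if $q\ge2\nu+1$ and $\Theta^0\in\mathcal A$, Condition N holds for $\Theta=\Theta^0+A^{-1}P$ and almost every $P$ of degree at most $q$.*

**Lemma S.4.** *Under Assumption 4(i), each configuration is the root set of a real polynomial factor of $\Phi$ of degree $q$, which is unique up to rotation. For the configuration $c_1$ of Proposition 6, the factor $\tilde B$ can be chosen so that $\tilde B(z)x=B(z)x$ for all real $x$ with $v_j'x=0$.*

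**Lemma S.5.** *Under Assumption 4(i), equation (8) holds with constants $b_j$ that do not depend on $\lambda_T$.*

Lemma S.4 is essentially known (Lippi and Reichlin, 1994; Scherrer and Funovits, 2020). We prove it because we need its last statement.

## S.3 Proofs of lemmas, corollaries and propositions

### S.3.1 Proof of Lemma S.1

The case $q=0$, $M^0=0$ is immediate, so let $q\ge1$. Write $r$ for the number of coefficients of $P$. If the rank drops at $z$, then $(M^0(z)+P(z))v=0$ for some $v$ with one entry, say the $j$-th, equal to one.

Suppose $z$ is not real. The map $(x,y)\mapsto x+yz$ is a bijection from $\mathbb R^2$ to $\mathbb C$. Hence the equation determines the $j$-th columns of $P_0$ and $P_1$ as smooth functions of $z$, $v$ and the other coefficients. Such polynomials $P$ lie in the smooth image of a manifold of dimension $r-2a+2(b-1)+2$ in (i), and $r-2a+2(b-1)+1$ in (ii).

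Suppose $z$ is real. Then $v$ can be taken real, and the equation determines the $j$-th column of $P_0$. The corresponding dimensions are $r-a+(b-1)+1$ in (i) and $r-a+(b-1)$ in (ii).

All four dimensions are less than $r$, so the images are null. ∎

### S.3.2 Proof of Lemma S.2

On $\mathbb T$, the matrices $M$ and $\tilde M$ have the same column space. So all $(k+1)$-minors of $(M,\tilde M)$ vanish on $\mathbb T$, and by analyticity they vanish on a slightly larger disc. On such a disc $M$ has rank $k$. Hence $\tilde M=MV$ for a unique $V$, which has real coefficients and is analytic by Cramer's rule. From $MVV^*M^*=MM^*$ we get $VV^*=I$.

In case (i), $V^{-1}\in\mathcal A$. The function $V^*=V^{-1}$ then has only nonpositive and only nonnegative Fourier coefficients, so it is constant.

In case (ii), the first argument applies on all of $\mathbb C$, so $V$ is entire. As $z\to\infty$, $z^{-q}M(z)$ converges to a matrix of rank $k$ and $z^{-q}\tilde M(z)$ stays bounded. Thus $V$ is bounded, and it is constant by Liouville's theorem. ∎

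### S.3.3 Proof of Lemma S.3

(i) Take $z\in\mathbb T$ with $\Theta(z)$ nonsingular. The Schur complement of $\Theta\Theta^*$ in $\Xi\Xi^*+\Delta$ is $\Delta_{ww}$. The rank is therefore $n+\operatorname{rank}\Delta_{ww}$, which forces $\Delta=0$.

For the other two parts, use (4) and replace $w_t$ by $\Lambda_2^{-1}w_t$, so that $\Lambda=(0,I_s)$. These fixed linear changes preserve $\mathcal E$, Condition N and null sets. The order condition is $k+1\le n$. Put $C:=I_s+\Delta_{ww}$, which is nonsingular for the matrices $\Delta$ in Condition N. Taking the Schur complement of $C$, the rank inequality in Condition N becomes

$$
\operatorname{rank}\{\Theta_1\Theta_1^{\mathsf H}+K_\Delta(\Theta_2)\}\le k\quad\text{on }\mathbb T,
\tag{S.1}
$$

where

$$
K_\Delta(X):=XX^{\mathsf H}+\Delta_{yy}-(X+\Delta_{yw})C^{-1}(X+\Delta_{yw})^{\mathsf H}.
$$

(ii) In Case I, $K_\Delta(X)=X\Omega X^{\mathsf H}$ with $\Omega:=I_s-C^{-1}$. If $\Delta\ne0$, then $\Omega\ne0$. Put $J:=\operatorname{diag}(I_k,\Omega)$. Multiplying (S.1) by $A$ and $A^*$ shows that all $(k+1)$-minors of $B(z)JB(1/z)'$ vanish identically in $z$.

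Now let $B$ and the symmetric matrix $\Omega\ne0$ be complex. For fixed $\Omega$, these equations define an algebraic cone $\mathcal X_\Omega\subset\mathbb C^r$, where $r=nm(q+1)$. We construct a large linear subspace that meets this cone only at zero.

For a scalar polynomial $f$ of degree less than $l:=n(q+1)-k$, define the $n\times(k+1)$ matrix $M_f$ by

$$
x^jf(x)=\sum_{i=0}^{n-1}x^i\,(M_f)_{ij}(x^n),\qquad j=0,\dots,k .
$$

The entries of $M_f$ have degree at most $q$, and $f\mapsto M_f$ is linear and injective. If $M_f(z)y(z)\equiv0$ for a polynomial vector $y$, then

$$
f(x)\sum_{j=0}^kx^jy_j(x^n)\equiv0 .
$$

The exponents $0,\dots,k$ are distinct modulo $n$, so $f=0$ or $y=0$. Hence, for $f\ne0$, $M_f(z)$ has rank $k+1$ for all but finitely many $z$.

Choose a vector $\xi$ with $\xi'\Omega\xi\ne0$, and put $R:=\operatorname{diag}(I_k,\xi)$. This matrix is $m\times(k+1)$, and $R'JR$ is nonsingular. For $B=M_fR'$ with $f\ne0$,

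$$
B(z)JB(1/z)'=M_f(z)\,(R'JR)\,M_f(1/z)'
$$

has rank $k+1$ for all but finitely many $z$. So the $l$-dimensional subspace $\{M_fR'\}$ meets $\mathcal X_\Omega$ only at zero.

By (F3), $\dim\mathcal X_\Omega\le r-l$. The union of these cones over $\Omega\ne0$ has dimension at most $r-l+s(s+1)/2<r$. Its real points are therefore null.

(iii) We first show that $K_\Delta\not\equiv0$ when $\Delta\ne0$. Suppose $K_\Delta\equiv0$. Its quadratic part gives $C=I_s$. Its linear part, evaluated at $X=\Delta_{yw}$, then gives $\Delta_{yw}=0$. Its constant part gives $\Delta_{yy}=0$.

For $\Delta\neq0$, define the real algebraic set

$$
\mathcal Z_\Delta:=\{(X_1,X_2)\in\mathbb C^{n\times k}\times\mathbb C^{n\times s}:\ \operatorname{rank}(X_1X_1^{\mathsf H}+K_\Delta(X_2))\le k\}.
$$

Choose $X_2$ with $K_\Delta(X_2)\ne0$. Since $k+1\le n$, this Hermitian matrix has orthonormal eigenvectors $e_0,\dots,e_k$, where $e_0$ has a nonzero eigenvalue. For $X_1=t(e_1,\dots,e_k)$ and $t$ large, the rank is at least $k+1$. So $\mathcal Z_\Delta$ is a proper algebraic subset, of real dimension at most $2nm-1$.

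Consider the $(\nu+1)$-tuples of matrices that all lie in a common $\mathcal Z_\Delta$, for some $\Delta\in\mathcal E\setminus\{0\}$ with $C$ nonsingular. By (F3), they form a set of dimension at most

$$
\nu+(\nu+1)(2nm-1)<2nm(\nu+1),
$$

which is null.

Fix distinct points $z_0,\dots,z_\nu$ in the open upper half of $\mathbb T$. Since $q+1\ge2(\nu+1)$, interpolation at these points and their conjugates shows that the affine map $P\mapsto(\Theta(z_0),\dots,\Theta(z_\nu))$ is onto. The preimage of the null set is therefore null. It contains every $P$ for which (S.1) holds with some $\Delta\ne0$. ∎

### S.3.4 Proof of Lemma S.4

*Uniqueness.* Let $M,\tilde M$ be polynomial factors of $\Phi$, possibly with complex coefficients, that have the same configuration $c$. Write $M^\dagger(z):=M(1/\bar z)^{\mathsf H}$. Then

$$
W:=M^{-1}\tilde M=M^\dagger(\tilde M^\dagger)^{-1}.
$$

By the first expression, $W$ has no finite pole outside $c$. By the second, it has no pole in $c$ or at infinity, because $c$ contains neither $0$ nor the conjugate reciprocal of any of its points. So $W$ is a constant unitary matrix. It is orthogonal if $M$ and $\tilde M$ are real.

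*Existence.* Let $M(\zeta)v=0$, and let $\Pi_v$ be the orthogonal projector on $v$. Put

$$
\beta(z):=\frac{1-\bar\zeta z}{z-\zeta}\cdot\frac{1-\zeta}{1-\bar\zeta},\qquad M_1:=M\,(I-\Pi_v+\beta\Pi_v).
$$

Then $M_1$ is a polynomial factor of $\Phi$ of degree at most $q$. It satisfies $M_1(1)=M(1)$, and the root $\zeta$ is replaced by $1/\bar\zeta$.

If $\zeta_j$ is real, apply this step to $B$ once, with $v_j$ real. Otherwise, apply it at $\zeta_j$ and then at $\bar\zeta_j$. The null vector used in the second step is $(I-\Pi_{v_j}+\beta(\bar\zeta_j)\Pi_{v_j})^{-1}\bar v_j$, which lies in the span of $v_j$ and $\bar v_j$. A real $x$ with $v_j'x=0$ is orthogonal to that span, so the result $\tilde B$ satisfies $\tilde Bx=Bx$.

The polynomial $\tilde B$ and its coefficientwise conjugate are factors with the same configuration. They take the same nonsingular value $B(1)$ at $z=1$. By uniqueness they are equal, so $\tilde B$ is real. Repeating the construction gives every configuration. ∎

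### S.3.5 Proof of Lemma S.5

We have $g(z)=B(z)\lambda_T$. The matrix $B(1/\zeta_j)$ is nonsingular, and $\ker B(\zeta_j)$ is one-dimensional.

At $\zeta_j$, the equation $\ell'B(\zeta_j)B(1/\zeta_j)'=0$ gives $\ell'B(\zeta_j)=0$. Hence $\delta(\zeta_j)=0$.

At $1/\zeta_j$, the equation $\ell'B(1/\zeta_j)B(\zeta_j)'=0$ says that the nonzero vector $B(1/\zeta_j)'\ell$ is a multiple of $v_j$. Let $b_j$ be its norm. Then $\delta(1/\zeta_j)=b_j|v_j'\lambda_T|$. ∎

### S.3.6 Proof of Proposition 1

Let $(\tilde\Theta,\tilde\Lambda,\tilde\Sigma_\omega)$ be equivalent, and put $\Delta:=\Sigma_\omega-\tilde\Sigma_\omega\in\mathcal E$. By (3), $\Xi\Xi^*+\Delta=\tilde\Xi\tilde\Xi^*$. This matrix has rank at most $m$, and its lower right block $\tilde\Lambda\tilde\Lambda'$ is nonsingular. Condition N gives $\Delta=0$.

Hence $\tilde\Lambda\tilde\Lambda'=\Lambda\Lambda'$, and after a rotation $\tilde\Lambda=\Lambda=(0,\Lambda_2)$. The off-diagonal block gives $\tilde\Theta_2=\Theta_2$. The upper left block then gives

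$$
\tilde\Theta_1\tilde\Theta_1^*=\Theta_1\Theta_1^* .
\tag{S.2}
$$

By Condition R and Lemma S.2, $\tilde\Theta_1=\Theta_1V$ with $V$ inner, and $\tilde\Theta_1$ has rank $k$ on the closed disc exactly when $V$ is constant. Conversely, every inner $V$ leaves (3) unchanged.

Finally, suppose an equivalent structure has fewer than $m$ shocks, and pad it with zero columns. The first step gives $\tilde\Xi\tilde\Xi^*=\Xi\Xi^*$. The left side has rank less than $m$ and the right side has rank $m$, a contradiction. ∎

### S.3.7 Proof of Proposition 2

(i) Here $n>k$. Condition R follows from Lemma S.1(i) applied to $\Theta_1$. Condition N follows from Lemma S.3(iii) with $A=I_n$.

(ii) Here $k\ge n$. By Lemma S.1(ii) applied to $\Theta_1'$, the matrix $\Theta_1\Theta_1^*$ is positive definite on $\mathbb T$ for almost every $P$. For all small $t>0$, (F1) then gives an $n\times n$ matrix $M_t$, nonsingular on the closed disc, with

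$$
M_tM_t^*=\Theta_1\Theta_1^*-\frac{t}{1-t}\Theta_2\Theta_2^* .
\tag{S.3}
$$

Define

$$
\tilde\Theta=\big(M_t,\,0_{n\times(k-n)},\,(1-t)^{-1/2}\Theta_2\big),\qquad
\tilde\Lambda=(1-t)^{1/2}\Lambda,\qquad
\tilde\Sigma_\omega=\Sigma_\omega+\operatorname{diag}(0,t\Lambda\Lambda').
$$

Substitution in (3) shows that this structure is equivalent, and it is admissible in both Case I and Case II. The matrix $\tilde\Lambda\tilde\Lambda'=(1-t)\Lambda\Lambda'$ is invariant to rotation and varies with $t$. If $k=n$, Condition R holds. ∎

### S.3.8 Proof of Proposition 3

Let $\Gamma_h$ now denote the autocovariances of $\Theta(L)\varepsilon_t$, and partition $B=(B^{(1)},B^{(2)})$ as in (4). We claim that almost every $(A,B)$ has three properties.

1. Condition N holds.
2. $B^{(1)}(z)$ has rank $k$ for all $z\in\mathbb C$, and its coefficient of $z^q$ has rank $k$.
3. If $p\ge1$, the matrix $\mathbf\Gamma:=[\Gamma_{q+j-i}]_{i,j=1}^p$ is nonsingular.

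Properties 1 and 2 hold for each $A$ and almost every $B$, by Lemmas S.3 and S.1(i). The exceptional sets are semialgebraic, so Fubini's theorem applies.

For property 3, $\det\mathbf\Gamma$ is real-analytic in $(A,B)$. The set of stable $A$ is connected, through the paths $A(tz)$ with $0\le t\le1$. So it suffices to find one point where the determinant is nonzero. Take $B(z)=(I_n,0)$ and $A_p$ nonsingular. Then $\mathbf\Gamma$ is the $q$-th power of the nonsingular companion matrix times the positive definite covariance matrix of the companion state.

Now let $(\tilde A^{-1}\tilde B,\tilde\Lambda,\tilde\Sigma_\omega)$ be an equivalent VARMA$(p,q)$ structure. As in the proof of Proposition 1, Condition N gives $\tilde\Sigma_\omega=\Sigma_\omega$. After a rotation, it also gives $\tilde\Lambda=\Lambda$, $\tilde\Theta_2=\Theta_2$ and (S.2).

In particular, the two structures have the same $\Gamma_h$. Both $A$ and $\tilde A$ solve

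$$
(A_1,\dots,A_p)\,\mathbf\Gamma=(\Gamma_{q+1},\dots,\Gamma_{q+p}),
$$

so $\tilde A=A$. Then (S.2) gives $\tilde B^{(1)}\tilde B^{(1)*}=B^{(1)}B^{(1)*}$. By property 2 and Lemma S.2(ii), $\tilde B^{(1)}=B^{(1)}V$ with $V$ constant and orthogonal.

If $m\ge n+s$, apply Lemma S.1(ii) to $B^{(1)\prime}$ and repeat the construction (S.3) with $B$ in place of $\Theta$. By (F1), $M_t$ is a polynomial of degree at most $q$. ∎

### S.3.9 Proof of Corollary 1

The first statement is immediate. Label the shock of interest as the first, and let $e_1$ be the first unit vector.

In case (i), one row of $\Lambda$ and the same row of $\Lambda Q$ are nonzero multiples of $e_1'$. In case (ii), both $\ker\Lambda$ and $\ker\Lambda Q$ are spanned by $e_1$. In either case $Qe_1=\pm e_1$.

The denominators of the variance decomposition depend on $\Theta$ only through the matrices $\Theta_h\Theta_h'$, which are invariant to rotation. ∎

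### S.3.10 Proof of Proposition 4

*A state for the missing information.* Let $\mathcal L_t(\varepsilon)$ and $\mathcal L_t(Y)$ be the closed linear spans of current and past values. The map $f\mapsto f(L)'\varepsilon_t$ identifies $H^2$ with $\mathcal L_t(\varepsilon)$, and $\Theta'H^2$ with $\mathcal L_t(Y)$. By (F2), $\mathcal L_t(\varepsilon)\ominus\mathcal L_t(Y)$ has dimension $d$. Let $x_{t+1}$ be an orthonormal basis of this space, chosen to be stationary in $t$.

Both $(x_t',\varepsilon_t')'$ and $(x_{t+1}',u_t')'$ are orthonormal bases of $\mathcal L_t(\varepsilon)\ominus\mathcal L_{t-1}(Y)$. Therefore

$$
\begin{pmatrix}x_{t+1}\\u_t\end{pmatrix}=\mathbf O\begin{pmatrix}x_t\\\varepsilon_t\end{pmatrix},\qquad
\mathbf O=\begin{pmatrix}F&G\\H&D\end{pmatrix}\ \text{orthogonal}.
\tag{S.4}
$$

We have $F^j=\mathbb E(x_tx_{t-j}')\to0$, because $x_t$ is a one-sided moving average of $\varepsilon_t$. So the eigenvalues of $F$ lie in the open disc. It follows that $\Theta=\Psi U$, where $U(z):=D+zH(I-zF)^{-1}G$. Since $F'F+H'H=I_d$, the matrix

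$$
\mathcal O_0:=(H',F'H',F'^2H',\dots)'
$$

has orthonormal columns.

(i) Put $\Pi:=\mathbb E(x_{t+1}w_t')$. By (6) and (S.4), $\mathbb E(u_{t+h}w_t')=HF^{h-1}\Pi$ for $h\ge1$. Hence

$$
\mathcal H=\mathcal O_0\,(\Pi,F\Pi,F^2\Pi,\dots),
$$

and $\operatorname{rank}\mathcal H\le d$. By (F4), equality fails exactly when $\Pi'v=0$ for some $v\ne0$ with $F'v=\zeta v$. For such an eigenvector, the expansion $x_{t+1}=\sum_{j\ge0}F^jG\varepsilon_{t-j}$ gives $\Pi'v=\Lambda(\zeta)G'v$.

It remains to show that, for $|\zeta|<1$, the nonzero vectors in $\ker\Theta(\zeta)$ are exactly the vectors $G'v$ with $F'v=\zeta v$ and $v\ne0$. By (F1), $\ker\Theta(\zeta)=\ker U(\zeta)$. Since $\mathbf O^{-1}=\mathbf O'$,

$$
F'v=\zeta v,\ \ G'v=y
\iff
\mathbf O\begin{pmatrix}\zeta v\\y\end{pmatrix}=\begin{pmatrix}v\\0\end{pmatrix}
\iff
v=(I-\zeta F)^{-1}Gy,\ \ U(\zeta)y=0 .
$$

In these equations, $v=0$ if and only if $y=0$. This proves (i).

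(ii) If $\operatorname{rank}\mathcal H=d$, then $\mathcal H$ and $\mathcal O_0$ have the same column space. So $\mathcal O=\mathcal O_0R$ for an orthogonal $R$. The first block of $\mathcal O$ is $HR$, and $\mathcal O'\mathcal O^\uparrow=R'FR$.

One orthogonal completion of these columns has blocks $R'G$ and $D$. Every other completion differs from it by right multiplication by an orthogonal $Q$. So formula (7) returns $\Psi UQ=\Theta Q$.

Another model with the same second moments has the same $\Psi$ and $\mathcal H$. By (i), it has at least $d$ zeros in the disc. If it has exactly $d$, formula (7) applies to it as well.

(iii) At each of the finitely many zeros $\zeta$, let the columns of $N_\zeta$ be a basis of $\ker\Theta(\zeta)$. The condition in (i) is that every $\Lambda N_\zeta$ has full column rank. This is impossible if some $N_\zeta$ has more than $s$ columns. Otherwise, for each $\zeta$, some maximal minor of $\Lambda N_\zeta$ is a nonzero polynomial in $\Lambda$. Such a polynomial vanishes only on a null set of real $\Lambda$. ∎

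### S.3.11 Proof of Proposition 5

By Assumption 4(ii), the coefficients of $A$, $\Phi$ and $g$ are smooth functions of finitely many autocovariances. By Assumption 4(iii), they are estimated with error $O_p(T^{-1/2})$.

The polynomial $z^{nq}\det\Phi(z)$ has degree $2nq$ and simple nonzero roots. Each root is therefore locally a smooth function of the coefficients of $\Phi$. So is a unit left null vector, obtained by normalizing a nonzero row of the adjugate.

With probability tending to one, the estimated roots thus match the population roots one to one, and the matching respects conjugation and reciprocity. We label configurations by this matching. Since $\hat\delta$ takes the same value at conjugate roots, $\hat c$ is a configuration.

Because $\lambda_T$ is bounded, Lemma S.5 gives, for every $j$,

$$
T^{1/2}\hat\delta(\zeta_j)=O_p(1),\qquad
T^{1/2}\hat\delta(1/\zeta_j)=b_jT^{1/2}|v_j'\lambda_T|+O_p(1).
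$$

(i) If $T^{1/2}a_T\to\infty$, the second quantity exceeds the first for all $j$ with probability tending to one.

(ii) The first relation and $\kappa_T\to\infty$ give $\Pr(c_0\in\hat{\mathcal R})\to1$. On that event $CS\supseteq I_{c_0}$. The coverage of $I_{c_0}$ does not depend on $\lambda_T$.

(iii) If $Ta_T^2/\kappa_T\to\infty$, then with probability tending to one $\hat c=c_0$ and $T\hat\delta(1/\zeta_j)^2>\kappa_T$ for all $j$. On that event $\hat{\mathcal R}=\{c_0\}$. ∎

### S.3.12 Proof of Proposition 6

Write $\lambda_T=\lambda_T^\perp+\lambda_T^\parallel$, where $\lambda_T^\parallel$ is the orthogonal projection on the span of $\operatorname{Re}v_j$ and $\operatorname{Im}v_j$. The map $x\mapsto v_j'x$ is injective on that span, so $T\|\lambda_T^\parallel\|^2$ is bounded.

Take $\tilde B$ from Lemma S.4. Then $\tilde B\lambda_T^\perp=B\lambda_T^\perp$. The Gaussian models $(A,B,\lambda_T^\perp)$ and $(A,\tilde B,\lambda_T^\perp)$ have the same autocovariances, and hence give the data the same law $\mathbb P_T^0$. Let $\mathbb P_T$ and $\tilde{\mathbb P}_T$ be the laws under $(A,B,\lambda_T)$ and $(A,\tilde B,\lambda_T)$.

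For either polynomial, consider the joint law of the shocks and the proxy. Conditional on the shocks, replacing $\lambda_T$ by $\lambda_T^\perp$ shifts the mean of $w_t$ by $-\lambda_T^{\parallel\prime}\varepsilon_t$. For large $T$, the likelihood ratio of this change has second moment

$$
\mathbb E\exp\Big\{\sigma^{-2}\sum_{t=1}^T(\lambda_T^{\parallel\prime}\varepsilon_t)^2\Big\}
=\big(1-2\|\lambda_T^\parallel\|^2/\sigma^2\big)^{-T/2}\le\frac1{\eta_0}
$$

for some $\eta_0>0$. By the Cauchy–Schwarz inequality, every event $E$ determined by the data satisfies

$$
\min\{\mathbb P_T(E),\tilde{\mathbb P}_T(E)\}\ge\eta_0\,\mathbb P_T^0(E)^2 .
\tag{S.5}
$$

(i) For any estimator $\check c$, one of the events $\{\check c\ne c_0\}$ and $\{\check c\ne c_1\}$ has $\mathbb P_T^0$-probability at least $1/2$. By (S.5), the sum of the two error probabilities is at least $\eta_0/4$.

(ii) The law $\mathbb P_T^0$ arises under both configurations. So the confidence set contains both $\gamma_{c_0}$ and $\gamma_{c_1}$ with $\mathbb P_T^0$-probability at least $1-2\alpha-o(1)$. By (S.5), it does so with $\mathbb P_T$-probability at least $\eta_0(1-2\alpha)^2-o(1)$. ∎
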